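\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\bp{\noindent{\it Proof.}\ }
\def\ep{\hfill $\Box$\medskip}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{defi}{Definition}

\title[Acyclic networks without congestion control]{On the flow-level stability of data networks without congestion control: the case of general acyclic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study flow models of networks in which sources always send at their access rate and congested links drop traffic proportionally. Bonald, Feuillet and Prouti\`ere conjectured that the stability region of any acyclic network tends to the optimal one as the access rates decrease to $0$, and Feuillet proved this for linear networks and upstream trees. We show that the conjecture is false. An explicit network with three classes and six links, and a variant in which all links have capacity $1$, are transient for all access rates although every link has load less than $1$. We then determine the largest load that can be guaranteed, for small access rates, in all acyclic networks with $K$ classes. It is $1$ if $K\le 2$ and exactly $1/K$ if $K\ge 3$.
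\end{abstract}

\maketitle

\section{Introduction}

The Internet relies on its users to slow down when packets are lost. Erasure codes weaken their incentive to do so: a document can be rebuilt from any large enough set of coded packets, so a source may send as fast as it can and ignore losses \cite{RS}. The cost is borne by the network, since a packet that is dropped has already used the links upstream. One would like to know how much demand a network can sustain when all users behave in this way.

We address this question in the flow-level framework of \cite{MR}. Documents arrive at random on fixed routes, and each is sent at a fixed access rate until it has been received. Links apply Tail Dropping: a congested link removes the same fraction of the traffic of every flow. The network is stable if the Markov process that counts the flows in progress is ergodic. Its \emph{load} is the largest ratio, over all links, of demand to capacity. Stability requires a load less than $1$.

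Bonald, Feuillet and Prouti\`ere \cite{BFP} showed that a cyclic network can be unstable for every positive demand, whereas an acyclic network always has a non-trivial stability region. They conjectured that in an acyclic network any load less than $1$ is sustained once the access rates are small enough (we follow the formulation in \cite{F}). Feuillet \cite{F} proved this for linear networks and for upstream trees. To our knowledge the general case has remained open.

We disprove the conjecture and determine the exact extent of its failure. First, we give a network with three classes and six links which has load less than $1$ and is transient for \emph{all} access rates and all mean flow sizes. The same holds for a network with five classes and eight links of capacity $1$ (Theorem~\ref{th:example}). Second, let $u_K$ be the largest load that is guaranteed, in the limit of small access rates, in all acyclic networks with $K$ classes. The conjecture says that $u_K=1$. We prove in Theorem~\ref{th:main} that
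$$
u_1=u_2=1\qquad\text{and}\qquad u_K=\frac1K\quad\text{for } K\ge3 .
$$
Any load less than $1/K$ is sustained whatever the access rates. Thus, from three classes on, reducing the access rates brings no gain at all in the worst case.

\paragraph{Oscillation phenomenon}
In an acyclic network, some link always delivers its full capacity as useful traffic when the backlog is large. Instability therefore requires classes that block one another in turn. This is a classical phenomenon in multiclass queueing networks \cite{LK,RySt}, where it can occur at arbitrarily low load \cite{Br}. There it is caused by cycles in the routing. Here the routing has none, and the feedback passes through the sources: a class that is blocked downstream accumulates flows and then sends more traffic upstream. Our first example rests on a linear constraint on the throughputs which does not come from any link, in the spirit of the virtual stations of \cite{DV}.

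To reach the value $1/K$, we show that acyclic networks can approximate a large family of volume-preserving transformations of the logarithms of the ratios between input rates. This step uses the approximation of Hamiltonian maps by shears, an idea we take from Turaev \cite{T}; see also \cite{BT}. We then design a network which serves essentially one class at a time, although the classes have disjoint bottlenecks.

Section~\ref{s:model} describes the model and gives a general stability condition. Section~\ref{s:example} presents the explicit counterexample. Section~\ref{s:asym}, which is independent of Section~\ref{s:example}, computes $u_K$. The approximation result is proved in the appendix.

\section{Flow-level model}\label{s:model}

\subsection{Bandwidth allocation}

There are $L$ links, with capacities $C_l>0$, and $K$ classes. The route $r_k$ of class $k$ is a non-empty sequence of distinct links. All our networks are \emph{acyclic}: the links can be ordered so that every route is increasing.

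Given input rates $x\in\R_+^K$, the links act one after the other in this order. If $R_l$ is the total rate offered to link $l$, then the rate of each class crossing $l$ is multiplied by $\min(1,C_l/R_l)$. The link is \emph{saturated} if $R_l\ge C_l$. The throughput $\psi_k(x)$ is the rate of class $k$ after its last link. The map $\psi$ is continuous, $\psi_k(x)>0$ if and only if $x_k>0$, and
$$
\psi_k(x)\le \nu_k:=\min_{l\in r_k}C_l .
$$

\begin{lemma}\label{l:last}
If some link is saturated, there is a link $l$ with $\sum_{k:l\in r_k}\psi_k(x)=C_l$.
\end{lemma}
\bp The last saturated link has total output $C_l$, and no later link drops anything. \ep

\subsection{Flow dynamics}

Flows of class $k$ arrive as a Poisson process of rate $\lambda_k>0$. They have exponential sizes of mean $1/\mu_k$ and access rate $a_k>0$. With $n_k$ flows in class $k$, the input rates are $x=a\odot n=(a_kn_k)_k$. The numbers of flows form a Markov process $(N(t))$ on $\N^K$ with transition rates
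$$
n\to n+e_k:\ \lambda_k,\qquad\qquad n\to n-e_k:\ \mu_k\psi_k(a\odot n).
$$
It is irreducible and has bounded rates. We denote its generator by $\Omega$. The traffic intensities are $\rho_k=\lambda_k/\mu_k$, and the load is
$$
u=\max_l\frac1{C_l}\sum_{k:l\in r_k}\rho_k .
$$
The inequality $u<1$ is the \emph{optimal stability condition}.

We use Foster's criterion (see \cite{R}): such a process is ergodic if there are a function $V\ge0$ and $\varepsilon>0$ with $\Omega V\le-\varepsilon$ outside a finite set. The same is true with $\E_nV(N(T))-V(n)$ in place of $\Omega V(n)$, for a fixed $T$, provided these expectations are all finite.

The next proposition is an elementary quantitative form of the fact, due to \cite{BFP}, that acyclic networks do not collapse.

\begin{proposition}\label{p:suff}
If $\sum_k\rho_k/\nu_k<1$, then $(N(t))$ is ergodic for all access rates. This holds in particular if $u<1/K$.
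\end{proposition}
\bp For $V(n)=\sum_kn_k/(\mu_k\nu_k)$ we have $\Omega V=\sum_k(\rho_k-\psi_k)/\nu_k$. Outside a finite set, some class saturates its first link. Lemma~\ref{l:last} then gives $\sum_k\psi_k/\nu_k\ge1$, and Foster's criterion applies. Finally, $\rho_k/\nu_k\le u$ for each $k$. \ep

\section{Instability of an acyclic network}\label{s:example}

\subsection{The network}

Let $m\in\{1,2\}$ and $b=2/m$. The network $\mathcal N_m$ has links $E_i$ and $G_i$ of capacity $b$, for $1\le i\le m$, and links $1,2,3,4$ of capacity $1$. Its $2m+1$ classes are the following:
$$
\begin{array}{c|c|c}
\text{class}&\text{route}&\text{traffic intensity}\\ \hline
0&(1,2,4)&0.48\\
A_i&(G_i,3,4)&0.51/m\\
B_i&(E_i,G_i,2)&0.25
\end{array}
$$
The network is acyclic: put the $E_i$ first, then the $G_i$, then $1,2,3,4$. Its load is $0.99$, attained at link $4$. The network $\mathcal N_1$ is shown in Figure~\ref{f:net}. In $\mathcal N_2$ all capacities are equal to $1$.

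\begin{figure}[h]
\centering
\begin{tikzpicture}[lk/.style={draw,circle,minimum size=7mm,inner sep=0pt},>=stealth]
\node[lk] (E) at (0,1.5) {$E_1$};
\node[lk] (G) at (2,1.5) {$G_1$};
\node[lk] (l3) at (4,1.5) {$3$};
\node[lk] (l1) at (2,0) {$1$};
\node[lk] (l2) at (4,0) {$2$};
\node[lk] (l4) at (6,0.75) {$4$};
\draw[->,dashed] (E) -- node[above]{$B_1$} (G);
\draw[->,dashed] (G) -- node[right]{$\ B_1$} (l2);
\draw[->,very thick] (G) -- node[above]{$A_1$} (l3);
\draw[->,very thick] (l3) -- node[above]{$A_1$} (l4);
\draw[->] (l1) -- node[below]{$0$} (l2);
\draw[->] (l2) -- node[below]{$0$} (l4);
\end{tikzpicture}
\caption{The network $\mathcal N_1$. Circles are links and arrows are routes.}\label{f:net}
\end{figure}

The idea is as follows. When the classes $B_i$ are backlogged, they hold class $0$ back at link $2$, unless they are themselves blocked at the links $G_i$ by a backlog of the classes $A_i$. Such a backlog sustains itself, because it releases class $0$, which then slows the classes $A_i$ down at link $4$. Class $0$ is eventually served in this way, but at the expense of the classes $B_i$.

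\subsection{The saturated process}

Suppose that $x_{B_i}\ge b$ for all $i$. Class $B_i$ leaves $E_i$ at rate $b$, so the throughputs depend only on $x_0$ and the $x_{A_i}$. We denote them by $\breve\psi$. The total rate of the classes $B_i$ after the links $G_i$ is
$$
v=\sum_{i=1}^m\frac{b^2}{b+x_{A_i}}\in(0,2],
$$
and that of the classes $A_i$ is $2-v$. Let $c=\min(1,x_0)$. The rates offered to link $4$ by the classes $A_i$ together and by class $0$ are, respectively,
$$
\alpha=\min(1,2-v)\qquad\text{and}\qquad \theta=\frac{c}{\max(1,c+v)}\le\frac1{1+v}.
$$
Hence
$$
\breve\psi_0=\frac{\theta}{\max(1,\theta+\alpha)},\qquad
\breve\psi_0+\sum_i\breve\psi_{A_i}=\min(1,\theta+\alpha),\qquad
\sum_i\breve\psi_{B_i}\le\min(1,v).
$$

\begin{lemma}\label{l:virtual}
In every state, $12\,\breve\psi_0+\sum_i\breve\psi_{B_i}\le6$.
\end{lemma}
\bp If $v\le1$, then $\alpha=1$ and $\breve\psi_0\le1/(2+v)$. Since $(6-v)(2+v)\ge12$, we get $12/(2+v)+v\le6$.

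If $v\ge1$, it suffices to show that $\breve\psi_0\le5/12$. For $v\ge7/5$ this follows from $\breve\psi_0\le\theta\le1/(1+v)$. For $1\le v\le7/5$ we have $(2-v)(1+v)\ge 36/25>7/5$, so
$$
\breve\psi_0\le\frac{\theta}{\theta+2-v}\le\frac1{1+(2-v)(1+v)}\le\frac5{12}.
$$
\ep

Let $(\breve N(t))=(\breve N_0(t),\breve N_A(t))$ be the irreducible Markov process on $\N\times\N^m$ that describes classes $0,A_1,\dots,A_m$ under the allocation $\breve\psi$.

\begin{lemma}\label{l:sat}
The process $(\breve N(t))$ is ergodic for all access rates and all mean flow sizes.
\end{lemma}
\bp Let $W(n)=n_0/\mu_0+\sum_in_{A_i}/\mu_{A_i}$. Its drift is $0.99-\min(1,\theta+\alpha)$. We have $2-v=\sum_ibx_{A_i}/(b+x_{A_i})$ and $b\ge1$. So there is a finite set $\mathcal F\subset\N^m$ such that $\alpha\ge0.995$ when $n_A\notin\mathcal F$. The drift of $W$ is therefore at most
\begin{equation}\label{e:drift}
-0.005+\mathbf 1_{\{n_A\in\mathcal F\}}.
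\end{equation}

As long as $x_0\ge1$, the component $\breve N_A$ evolves as the irreducible Markov process $\hat N$ on $\N^m$ obtained by setting $c=1$. We claim that $\hat N$ is transient. When all the $x_{A_i}$ tend to infinity, $v\to0$ and $\theta\to1$. The rate of class $A_i$ then tends to $b$ after $G_i$, to $1/m$ after link $3$, and to $1/(2m)<\rho_{A_i}$ after link $4$. Thus, while $\min_i\hat N_i$ is large, each coordinate dominates a random walk with positive drift. Started far enough, these walks all stay large forever with positive probability. This proves the claim. Consequently the expected total time that $\hat N$ spends in $\mathcal F$ is bounded by a constant $\tau_0$, whatever its initial state.

Fix $T$ with $0.005\,T\ge\tau_0+2$. The number of departures in $[0,T]$ is dominated by a Poisson variable whose mean does not depend on the initial state $n$. So, for $n$ outside a finite set, one of two cases occurs. Either $\breve N_A$ avoids $\mathcal F$ during $[0,T]$ with probability at least $1-1/T$, or $x_0\ge1$ during $[0,T]$ with probability at least $1-1/T$. In both cases the expected time that $\breve N_A$ spends in $\mathcal F$ up to $T$ is at most $\tau_0+1$. By \eqref{e:drift},
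$$
\E_nW(\breve N(T))-W(n)\le-0.005\,T+\tau_0+1\le-1,
$$
and Foster's criterion applies. \ep

\subsection{Transience}

\begin{theorem}\label{th:example}
The acyclic networks $\mathcal N_1$ and $\mathcal N_2$ satisfy the optimal stability condition. In both, $(N(t))$ is transient for all access rates and all mean flow sizes.
\end{theorem}
\bp Let $\breve\pi$ be the stationary distribution of $(\breve N(t))$. Summing the balance equations across the cuts between $\{n_0\le j\}$ and $\{n_0>j\}$ gives $\E_{\breve\pi}\breve\psi_0=\rho_0$. By Lemma~\ref{l:virtual},
$$
\E_{\breve\pi}\breve\psi_{B_i}\le6-12\times0.48=0.24<\rho_{B_i}.
$$
Start $\breve N$ from $0$. Let $(Y_i(t))$ be the process on $\Z$, started from $0$, which jumps by $+1$ at rate $\lambda_{B_i}$ and by $-1$ at rate $\mu_{B_i}\breve\psi_{B_i}$ evaluated in state $\breve N(t)$. By the ergodic theorem and the law of large numbers for Poisson processes, $Y_i(t)/t$ converges almost surely to a positive constant. Hence there is an integer $j$ such that the event $\{Y_i(t)\ge-j\text{ for all } i,t\}$ has positive probability.

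Now start $N$ with $N_{B_i}(0)\ge j+b/a_{B_i}$ and the other classes empty. We can construct it so that it equals $(\breve N,(N_{B_i}(0)+Y_i)_i)$ until some $x_{B_i}$ falls below $b$. On the above event this never happens, and $N_{B_i}(t)\to\infty$. An irreducible process that tends to infinity with positive probability is transient. \ep

\section{Asymptotic stability}\label{s:asym}

\subsection{Scaling over the access rates}

Fix $a,\mu\in(0,\infty)^K$. For $\beta>0$, let $(N_\beta(t))$ be the process with access rates $a/\beta$. Up to a change of time, this is the scaling of \cite{F}.

\begin{defi}
The \emph{guaranteed load} $u_K$ is the supremum of the numbers $u<1$ with the following property: in every acyclic network with $K$ classes, and for all traffic intensities with load at most $u$, the process $(N_\beta(t))$ is ergodic for all large enough $\beta$.
\end{defi}

We will see that $u_K$ does not depend on $a$ or $\mu$. Proposition~\ref{p:suff} gives $u_K\ge1/K$.

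\subsection{Asymptotic stability of networks with two classes}

The routes of two classes may meet and separate any number of times, but the allocation is always monotonic. We exploit this as in \cite{BJL} and in the treatment of upstream trees in \cite{F}, with explicit Lyapunov functions.

\begin{theorem}\label{th:two}
Consider an acyclic network with two classes and load $u<1$. There is $a^*>0$ such that $(N(t))$ is ergodic whenever $a_1,a_2\le a^*$.
\end{theorem}
\bp Let $\sigma=1/u>1$. By Lemma~\ref{l:last},
\begin{equation}\label{e:max}
\max(\psi_1/\rho_1,\psi_2/\rho_2)\ge\sigma\quad\text{whenever some link is saturated.}
\end{equation}
At any link, the output of each class is non-decreasing in its own input and non-increasing in the input of the other class. This property is preserved by composition, so it holds for $\psi$.

Suppose first that the classes have the same first link. For large $x_1+x_2$, the throughputs depend only on $x_1/x_2$, and are monotonic in this ratio. By the intermediate value theorem and \eqref{e:max}, there is a ratio $x_1^*/x_2^*$, with $x_1^*,x_2^*>0$, at which $\psi_1/\rho_1=\psi_2/\rho_2\ge\sigma$. Put $t_k=x_k/x_k^*$. There is $r\in(0,1)$ with the following property for large $x_1+x_2$: if $\{j,k\}=\{1,2\}$ and $t_j\ge t_k$, then $\psi_j\ge\sigma\rho_j$, and also $\psi_k\ge\rho_k$ when $t_k\ge rt_j$. Choose an integer $p\ge1$ with $r^p<\sigma-1$, and let $V(n)=\sum_kn_kt_k^p/\lambda_k$. As $\|n\|\to\infty$,
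\begin{align*}
\Omega V&=(p+1)\sum_kt_k^p\,(1-\psi_k/\rho_k)+O(\|n\|^{p-1})\\
&\le-(p+1)(\sigma-1-r^p)\max_kt_k^p+O(\|n\|^{p-1}).
\end{align*}
So the process is ergodic for all access rates.

Suppose now that the first links differ. At its first link, each class meets a bounded rate of the other class. Hence $\psi$ extends continuously to $[0,\infty]^2$, and \eqref{e:max} holds when a coordinate is infinite. We may assume that $\psi_1(\infty,\infty)\ge\sigma\rho_1$. Fix $\sigma'\in(1,\sigma)$, and choose $z\in(0,\infty)$ with $\psi_1(z,\infty)=\sigma'\rho_1$. Then $\psi_2(z,\infty)\ge\sigma\rho_2$ by \eqref{e:max}. By continuity and monotonicity, there are finite $z'>z$ and $y$ such that
$$
\psi_1\ge\sigma'\rho_1\ \text{ if } x_1\ge z,\qquad
\psi_2\ge\sigma'\rho_2\ \text{ if } x_1\le z'\text{ and }x_2\ge y .
$$
Take a smooth non-decreasing function $g$ with $g=0$ on $(-\infty,z]$ and $g'=\sigma'/(\sigma'-1)$ on $[z',\infty)$. For $V(n)=n_2/\lambda_2+g(a_1n_1)/(a_1\lambda_1)$, Taylor's formula gives
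$$
\Omega V\le\Bigl(1-\frac{\psi_2}{\rho_2}\Bigr)+g'(x_1)\Bigl(1-\frac{\psi_1}{\rho_1}\Bigr)+a_1\|g''\|_\infty\Bigl(1+\frac{\nu_1}{\rho_1}\Bigr).
$$
The sum of the first two terms is at most $1-\sigma'$ if $x_1\ge z'$ or $x_2\ge y$. So Foster's criterion applies when $a_1$ is small enough. \ep

\subsection{Blocks}

From now on $K\ge3$. For $\theta\in(0,\infty)^K$ we write
$$
[\theta]=\bigl(\log(\theta_k/\theta_K)\bigr)_{1\le k<K}\in\R^{K-1}.
$$
A \emph{block} is an acyclic network whose first link is crossed by all $K$ classes. When this link is saturated, $[\psi(\theta)]$ depends only on $[\theta]$. This defines a continuous map $\B:\R^{K-1}\to\R^{K-1}$, which we identify with the block. The map does not change when all capacities are multiplied by the same constant.

By Lemma~\ref{l:last}, the total output of such a block is at least its smallest capacity. After scaling up its capacities, it therefore saturates the first link of any given block placed behind it. So the composition of two blocks is a block.

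The next lemma says that, when one class is much larger than the others, all ratios can be rescaled at will. Let $\theta^{p,\delta}$ be the vector $\theta$ with every coordinate except the $p$-th multiplied by $\delta$.

\begin{lemma}\label{l:rescale}
For every class $p$ and every $d\in(0,\infty)^K$, there are blocks $\B_\delta$ such that $\B_\delta([\theta^{p,\delta}])\to[d\odot\theta]$ as $\delta\to0$, uniformly on compact subsets of $(0,\infty)^K$.
\end{lemma}
\bp We may assume that all $d_k<1$. Give the first link capacity $1$. Up to factors $1+O(\delta)$, class $p$ leaves it at rate $1$ and each class $k\ne p$ at rate $\delta\theta_k/\theta_p$.

Let $k_1,\dots,k_{K-1}$ be the classes other than $p$. For $j=1,\dots,K-1$ in turn, send $p$ and $k_j$ through a link of capacity $d_{k_1}\cdots d_{k_j}$. For small $\delta$ this link is saturated, and it multiplies both rates by $d_{k_j}(1+O(\delta))$. Finally, send $p$ alone through a link of capacity $\delta d_p$. Every class $k$ now has rate $\delta d_k(\theta_k/\theta_p)(1+O(\delta))$. \ep

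\begin{defi}
A continuous map $F:\R^{K-1}\to\R^{K-1}$ is \emph{admissible} if, for every compact set $Q$, every $\varepsilon>0$ and every $b'\in\R^{K-1}$, there are a block $\B$ and $b\in\R^{K-1}$ such that
$$
\|\B(y+b)-F(y)-b'\|\le\varepsilon\quad\text{for all }y\in Q .
$$
\end{defi}

By a \emph{Hamiltonian map} of $\R^2$ we mean the time-one map of a smooth, compactly supported, time-dependent Hamiltonian. These maps form a group. The following proposition is proved in the appendix.

\begin{proposition}\label{p:adm}
Compositions of admissible maps are admissible. The following maps are admissible:
\begin{enumerate}
\item $y\mapsto y+g(y)e_i$, where $g$ is continuous and does not depend on $y_i$;
\item $y\mapsto(\Phi(y_1,y_2),y_3,\dots,y_{K-1})$, where $\Phi$ is a Hamiltonian map.
\end{enumerate}
\end{proposition}

We also need a standard fact of plane geometry.

\begin{lemma}\label{l:curve}
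Let $c_0,c_1:\R/\Z\to\R^2$ be smooth counterclockwise embeddings which enclose the same area. Then $c_1=\Phi\circ c_0$ for some Hamiltonian map $\Phi$.
\end{lemma}
\bp Two smooth embeddings of the circle in the plane with the same orientation are joined by a smooth isotopy $(c_t)$. After applying homotheties, we may assume that the enclosed area is constant. Then $\int_0^1\det(\partial_tc_t,\partial_sc_t)\diff s=0$. Hence there are functions $H_t$ with $\mathrm dH_t=\det(\partial_tc_t,\cdot\,)$ at every point of the curve $c_t$. Indeed, the tangential component can be integrated along the curve, the normal component prescribes a normal derivative, and one extends with a cut-off in a tubular neighborhood. The Hamiltonian flow of $(H_t)$ carries $c_0$ to $c_t$. \ep

\subsection{A planar oscillator}

The networks we build will end with a link of capacity $D\ge1$ crossed by all classes, followed by one private link of capacity $1$ per class. Let $s_1$ and $s_2$ be the shares of classes $1$ and $2$ in the link of capacity $D$, and let $s_0=1-s_1-s_2$. The pair $s=(s_1,s_2)$ lies in the open triangle $\mathcal T=\{s_0,s_1,s_2>0\}$. The map
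$$
w(s)=\bigl(\log(s_1/s_0),\log(s_2/s_0)\bigr)
$$
is an orientation-preserving diffeomorphism from $\mathcal T$ onto $\R^2$. Put
$$
\xi_i(s)=\rho_i-\min(1,Ds_i)\quad(i=1,2),\qquad\varphi(s)=\min(1,Ds_0).
$$
Logarithms of vectors are taken componentwise.

\begin{proposition}\label{p:osc}
Let $\gamma_1,\gamma_2>0$, and suppose that $\rho_1+\rho_2<1<\sum_k\rho_k$. There is a Hamiltonian map $\Phi$ such that, with $S(z)=w^{-1}(\Phi(\log z))$, the equation
\begin{equation}\label{e:ode}
\dot z_i=\gamma_i\,\xi_i(S(z)),\qquad i=1,2,
\end{equation}
has an asymptotically stable periodic orbit in $(0,\infty)^2$, of period $1$, along which
\begin{equation}\label{e:rest}
\int_0^1\varphi(S(z(t)))\diff t<\sum_{k\ge3}\rho_k .
\end{equation}
\end{proposition}
\bp We first construct a periodic function $s(t)$ and the orbit that it generates. We then choose $\Phi$ to link the two.

\emph{Step 1: three phases.} At the corners $(0,0)$, $(1,0)$, $(0,1)$ of $\mathcal T$, the vector $\xi$ equals $(\rho_1,\rho_2)$, $(\rho_1-1,\rho_2)$, $(\rho_1,\rho_2-1)$, and $\varphi$ equals $1,0,0$. These three vectors are affinely independent. Their average with weights $1-\rho_1-\rho_2$, $\rho_1$, $\rho_2$ is zero. So we can fix points $P_0,P_1,P_2\in\mathcal T$ near the corners, and positive weights $t_0,t_1,t_2$ of sum $1$, such that
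\begin{equation}\label{e:phases}
\sum_jt_j\,\xi(P_j)=0,\qquad\sum_jt_j\,\varphi(P_j)<\sum_{k\ge3}\rho_k .
\end{equation}
The vectors $t_j\xi(P_j)$, $j=0,1,2$, are the successive sides of a counterclockwise triangle. Let $\mathcal A>0$ be its area.

\emph{Step 2: a curve of small area.} Use polar coordinates $(R,\omega)$ in $\mathcal T$, centered at $Z=(\rho_1,\rho_2)/D$. If the $P_j$ are close enough to the corners, their angles satisfy
$$
\omega_0\in(\pi,\tfrac{3\pi}2),\qquad\omega_1\in(\tfrac{7\pi}4,2\pi),\qquad\omega_2\in(\tfrac{5\pi}2,\tfrac{11\pi}4).
$$
Since $\rho_1+\rho_2<1$, we have at every point of $\mathcal T\setminus\{Z\}$
\begin{equation}\label{e:signs}
\begin{aligned}
\xi_2&>0&&\text{if }\omega\in(\pi,2\pi),\\
\xi_1+\xi_2&<0&&\text{if }\omega\in(\tfrac{7\pi}4,\tfrac{11\pi}4),\\
\xi_1&>0&&\text{if }\omega\in(\tfrac{5\pi}2,\tfrac{7\pi}2).
\end{aligned}
\end{equation}
These three intervals contain $[\omega_0,\omega_1]$, $[\omega_1,\omega_2]$ and $[\omega_2,\omega_0+2\pi]$, respectively.

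Choose a smooth closed curve $R=R(\omega)>0$ in $\mathcal T$ made of a small circle around $Z$ with three thin spikes ending at the $P_j$. We take the circle so small and the spikes so thin that the image of the curve under $w$ encloses an area less than $\mathcal A/10$. Where a spike has to cross a line $\{Ds_i=1\}$, we let it run along the line for a short while. The contact is then of infinite order, so $\xi$ is a smooth function of $\omega$ along the curve.

\emph{Step 3: the orbit.} There are smooth positive probability densities $m_n(\omega)$ on the circle which converge weakly to $\sum_jt_j\delta_{\omega_j}$ and give $\xi$ mean zero. To obtain them, add three narrow bumps to a small constant, and adjust their weights using the affine independence of the $\xi(P_j)$. Parametrize the curve by the time $t\in\R/\Z$ given by $\mathrm dt=m_n(\omega)\diff\omega$, starting from $\omega=\pi$, and call it $s(t)$. Put
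$$
\zeta(t)=\int_0^t\xi(s(t'))\diff t' .
$$
This is a smooth closed curve, with non-zero velocity by \eqref{e:signs}, and $|\zeta_i|\le1$. As $n\to\infty$, its velocity converges in $L^1$ to that of the triangle of Step~1.

The three intervals in \eqref{e:signs} correspond to three intervals of time, on each of which a linear function of $\zeta$ is strictly monotonic. They cover the period, and their overlaps have lengths tending to $t_0,t_1,t_2$. So $\zeta$ is injective on all time intervals of some length independent of $n$. Since it also converges uniformly to a simple closed curve, it is an embedding for large $n$. Its signed area tends to $\mathcal A$.

We fix $n$ so large that $\zeta$ is a counterclockwise embedding of area greater than $0.9\,\mathcal A$, and that $\int_0^1\varphi(s(t))\diff t<\sum_{k\ge3}\rho_k$. The last inequality is possible by \eqref{e:phases}.

\emph{Step 4: the map $\Phi$.} For $h\ge2$, let $z_i(t)=\gamma_i(h+\zeta_i(t))$. The curve $\log z(t)$ is a counterclockwise embedding. The area it encloses is the integral of $(h+\zeta_1)^{-1}(h+\zeta_2)^{-1}$ over the interior of $\zeta$. This exceeds $\mathcal A/10$ for $h=2$ and tends to $0$ as $h\to\infty$. So, for some $h$, it equals the area enclosed by $w(s(t))$. Lemma~\ref{l:curve} gives $\Phi$ with $\Phi(\log z(t))=w(s(t))$. Then $z(t)$ is a periodic solution of \eqref{e:ode} and satisfies \eqref{e:rest}.

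\emph{Step 5: stability.} Let $f$ be the locally Lipschitz vector field in \eqref{e:ode}. Choose a short arc $J$ of the orbit on which $s(t)$ moves along the small circle. Near $J$ the field $f$ is smooth. On $J$ we have $\xi=-DR\,(\cos\omega,\sin\omega)$, so $\ddot z$ is not parallel to $\dot z$.

Let $q$ be a smooth function near $J$ which vanishes on the orbit and has non-zero gradient. Let $\chi\ge0$ be a smooth bump function supported near the middle of $J$ and positive there. Let $\Theta_\tau$ be the flow of the Hamiltonian $\chi q^2/2$ for the area form $\mathrm dz_1\mathrm dz_2/(z_1z_2)$. In the coordinates $\log z$ it is a Hamiltonian map. It fixes every point of the orbit, and its derivative on $J$ is
$$
\Theta_\tau'=I+\tau\chi e\,\dot z\,(\nabla q)^{\mathsf T},
$$
where $e$ is a continuous scalar function that does not vanish.

Composing $\Phi$ with this map replaces $f$ by $f\circ\Theta_\tau$, and preserves the solution $z(t)$ and \eqref{e:rest}. Since $f'\dot z=\ddot z$, we have on $J$
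$$
\operatorname{div}(f\circ\Theta_\tau)=\operatorname{div}f+\tau\chi e\,\nabla q\cdot\ddot z ,
$$
and $e\,\nabla q\cdot\ddot z$ has a constant non-zero sign. So the integral of the divergence along $J$ can be made arbitrarily negative by the choice of $\tau$.

Place transversals at the two ends of $J$. By Liouville's formula, the transition map along $J$ then has an arbitrarily small derivative at the orbit. The transition map along the rest of the orbit is locally Lipschitz and does not depend on $\tau$. For a suitable $\tau$, the first return map is therefore a contraction near its fixed point, and the orbit is asymptotically stable. \ep

\subsection{Asymptotic stability with three classes or more}

In the networks of the next theorem $\nu_k=1$ for all $k$, so the condition of Proposition~\ref{p:suff} reads $\sum_k\rho_k<1$. The theorem shows that this condition cannot be improved, however large the capacities of the shared links.

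\begin{theorem}\label{th:sharp}
Let $K\ge3$, $D\ge1$ and $a,\mu,\rho\in(0,\infty)^K$, with $\rho_1+\rho_2<1<\sum_k\rho_k$. There is an acyclic network with $K$ classes such that:
\begin{enumerate}
\item each route ends with a private link of capacity $1$, and all other links have capacity at least $D$;
\item $(N_\beta(t))$ is transient for every $\beta>0$.
\end{enumerate}
\end{theorem}
\bp Put $\gamma_k=a_k\mu_k$, and take $\Phi$, $S$ and the periodic orbit $z(t)$ from Proposition~\ref{p:osc}. Write $S_0=1-S_1-S_2$. In the network we construct, classes $1$ and $2$ oscillate and the other classes grow.

\emph{Step 1: the target allocation.} By \eqref{e:rest}, the period can be split into intervals $I_3,\dots,I_K$ with $\int_{I_k}\varphi(S(z(t)))\diff t<\rho_k$. Along the orbit, choose a continuous, positive probability vector $(\sigma_3,\dots,\sigma_K)$ with $\sigma_k$ close to $1$ on most of $I_k$. Extend it continuously to $(0,\infty)^2$. Define
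$$
\psi^*_i(z)=\min(1,DS_i(z))\quad(i=1,2),\qquad
\psi^*_k(z)=\min(1,DS_0(z)\sigma_k(z))\quad(k\ge3).
$$
By dominated convergence, we can arrange that $\int_0^1\psi^*_k(z(t))\diff t<\rho_k$ for all $k\ge3$.

Let $U$ be a compact neighborhood of the orbit in its basin of attraction. The orbit attracts $U$ uniformly. So there are $T$ and $\kappa>0$ such that every solution $\bar z$ of \eqref{e:ode} with $\bar z(0)\in U$ satisfies
\begin{equation}\label{e:trap}
\bar z(T)\in\operatorname{int}U,\qquad
\gamma_k\int_0^T\bigl(\rho_k-\psi_k^*(\bar z(t))\bigr)\diff t\ge2\kappa\quad(k\ge3).
\end{equation}
Let $Q\subset(0,\infty)^2$ be a compact neighborhood of the union of these trajectories on $[0,T]$.

\emph{Step 2: the network.} Write $z=(e^{y_1},e^{y_2})$, and let $F$ be the composition of the following maps, applied in this order:
\begin{itemize}
\item add $\log(\sigma_k(z)/\sigma_K(z))$ to $y_k$, for $3\le k<K$;
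\item apply $\Phi$ to $(y_1,y_2)$;
\item add $\log(1+\sum_{3\le k<K}e^{y_k})$ to $y_1$ and to $y_2$.
\end{itemize}
By Proposition~\ref{p:adm}, $F$ is admissible. Moreover
$$
F(\log z,0,\dots,0)=[(S_1,S_2,S_0\sigma_3,\dots,S_0\sigma_K)(z)].
$$
Let $\varepsilon\in(0,1)$. Choose a block $\B$ and $b$ such that $\B(y+b)$ is close to $F(y)$ for $y=(\log z,0,\dots,0)$, $z\in Q$. Let $\B_\delta$ be given by Lemma~\ref{l:rescale} with $p=K$ and $[d]=b$. From upstream to downstream, the network consists of:
\begin{enumerate}
\item[(a)] an entry link of capacity $C$ for classes $1$, $2$ and $K$, and a private entry link of capacity $\delta C$ for each other class;
\item[(b)] the block $\B_\delta$;
\item[(c)] the block $\B$;
\item[(d)] a link of capacity $D$ crossed by all classes;
\item[(e)] a private link of capacity $1$ for each class.
\end{enumerate}
We scale up the capacities in (c), then in (b), and then $C$, so that they are all at least $D$ and each of these stages saturates the first link of the next.

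Set $z(x)=(x_1,x_2)/(\delta x_K)$. When the entry links are saturated and $z=z(x)$, the output of stage (a) is proportional to
$$
\bigl(\delta z_1,\ \delta z_2,\ \delta(1+\delta z_1+\delta z_2),\ \dots,\ \delta(1+\delta z_1+\delta z_2),\ 1\bigr).
$$
The output of stage (b) therefore has coordinates $(\log z,0,\dots,0)+b+o(1)$ as $\delta\to0$, uniformly for $z\in Q$. Stages (d) and (e) turn a vector $\theta$ into the throughputs $\min(1,D\theta_k/\sum_j\theta_j)$. Hence, if the approximation by $\B$ is good enough, we have for all small $\delta$
\begin{equation}\label{e:approx}
\max_k|\psi_k(x)-\psi_k^*(z(x))|\le\varepsilon
\end{equation}
whenever $z(x)\in Q$ and the entry links are saturated.

\emph{Step 3: one round.} Fix $\beta>0$ and let $X(t)=\beta^{-1}a\odot N_\beta(t)$. Put $\Gamma=1+T\max_k\gamma_k(1+\rho_k)$. Call a state $x$ \emph{good} if
$$
z(x)\in U,\qquad x_K\ge x^*,\qquad x_k\ge(\kappa/\Gamma)\,x_K\quad(3\le k<K),
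$$
where $x^*$ is a large constant. Start from a good state $x$, and put $r=\delta x_K$ and $\hat X(\tau)=X(\beta r\tau)/r$. Then
$$
\hat X_k(\tau)=\hat X_k(0)+\gamma_k\int_0^\tau\bigl(\rho_k-\psi_k(r\hat X(\tau'))\bigr)\diff\tau'+M_k(\tau),
$$
where $M_k$ is a martingale. Since $\psi_k\le1$, we have $\E M_k(T)^2\le a_k^2(\lambda_k+\mu_k)T/(\beta r)$. By Doob's inequality, the event
$$
\mathcal E=\Bigl\{\max_k\sup_{\tau\le T}|M_k(\tau)|\le\varepsilon\Bigr\}
$$
has probability at least $1-c/x_K$, where $c$ does not depend on $x$.

We work on $\mathcal E$. Up to time $\tau=T$, each $\hat X_k$ moves by at most $\Gamma$, so each $X_k$ moves by at most $\delta\Gamma x_K$. If $\delta$ is small and $x^*$ is large, the entry links thus stay saturated. Also,
$$
z(r\hat X)=(\hat X_1,\hat X_2)\,(1+O(\delta)).
$$
Let $\bar z$ solve \eqref{e:ode} with $\bar z(0)=z(x)$. The functions $\psi_1^*,\psi_2^*$ are Lipschitz on $Q$. By \eqref{e:approx} and Gronwall's lemma,
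$$
\|z(r\hat X(\tau))-\bar z(\tau)\|=O(\varepsilon+\delta)
$$
up to the smaller of $T$ and the exit time from $Q$, inclusive. The implied constant depends only on the objects of Step~1.

We now fix $\varepsilon$, and then $\delta$, small enough. These choices do not depend on $\beta$, and they determine the network. Then there is no exit from $Q$ before $T$. By \eqref{e:trap}, \eqref{e:approx} and the uniform continuity of $\psi^*$ on $Q$, the state $x'=X(\beta rT)$ satisfies
$$
z(x')\in U,\qquad\kappa r\le x'_k-x_k\le\Gamma r\quad(k\ge3).
$$
In particular $x'_K\ge(1+\kappa\delta)x_K$, and for $3\le k<K$ we have $x'_k\ge(\kappa/\Gamma)(x_K+\Gamma r)\ge(\kappa/\Gamma)x_K'$. So $x'$ is good.

\emph{Step 4: iteration.} Apply Step~3 repeatedly, using the Markov property. The probability that some round fails is at most
$$
\frac c{x_K}\sum_{j\ge0}(1+\kappa\delta)^{-j}.
$$
Since $U$ has non-empty interior, the state space contains good states with arbitrarily large $x_K$, and for these the bound is less than $1$. If no round fails, then $X_K(t)\to\infty$. So $(N_\beta(t))$ is transient. \ep

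We can now determine the guaranteed load.

\begin{theorem}\label{th:main}
For all $a$ and $\mu$, we have $u_1=u_2=1$, and $u_K=1/K$ for every $K\ge3$.
\end{theorem}
\bp Proposition~\ref{p:suff} gives $u_K\ge1/K$, which settles the case $K=1$. Theorem~\ref{th:two} gives $u_2=1$. For $K\ge3$, let $u\in(1/K,1/2)$, and apply Theorem~\ref{th:sharp} with $D=K$ and $\rho_k=u$ for all $k$. The resulting network has load $u$ and is transient for every $\beta$. Hence $u_K\le1/K$. \ep

\begin{remark}
The two constructions are complementary. The networks of Theorem~\ref{th:example} are small and unstable for all access rates, but their load is close to $1$. Those of Theorem~\ref{th:sharp} reach the exact threshold, but they have many links, of very different capacities, and they depend on the products $a_k\mu_k$. We do not characterize the topologies for which the conjecture holds. In particular, in all our examples the graph that joins consecutive links of the routes has an undirected cycle, and we leave open the case where this graph is a tree.
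\end{remark}

\appendix
\section{Proof of Proposition \ref{p:adm}}

We first check the closure properties. We then obtain one nonlinear map directly from Tail Dropping (Lemma~\ref{l:mut}), deduce all shears that depend on one variable (Lemma~\ref{l:shear}), and conclude by polynomial approximation.

It is clear from the definition that admissibility is preserved by locally uniform limits, and by composition with translations on either side. Let $F_1,F_2$ be admissible, and let $Q,\varepsilon,b'$ be given. Choose $(\B_2,b_2)$ for $F_2$, with error $\varepsilon/2$ and output shift $b'$, on a compact neighborhood of $F_1(Q)$. Then choose $(\B_1,b_1)$ for $F_1$ on $Q$, with output shift $b_2$. If this second error is small enough, uniform continuity of $F_2$ shows that $\B_2(\B_1(y+b_1))$ is within $\varepsilon$ of $F_2(F_1(y))+b'$ on $Q$. So $F_2\circ F_1$ is admissible.

\begin{lemma}\label{l:mut}
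Let $i,p,q$ be distinct classes and let $c>0$. The map of $\R^{K-1}$ induced by multiplying $\theta_i$ by $m(\theta)=1+c\,\theta_q/\theta_p$, and leaving the other rates unchanged, is admissible.
\end{lemma}
\bp Let $\theta$ range over a compact set. Translations of $\R^{K-1}$ correspond to multiplying the rates by constants. Let $\eta>0$ be small, and take an input proportional to $\theta_p$ for class $p$, to $\eta c\,\theta_q$ for class $q$, and to $\eta^2\theta_k$ for every other class $k$, including $i$.

Send all classes through a saturated link of capacity $1$, and then class $p$ alone through a link of capacity $\eta$. Class $p$ now has rate $\eta$. Up to factors $1+O(\eta)$, class $q$ has rate $\eta c\,\theta_q/\theta_p$ and every other class $k$ has rate $\eta^2\theta_k/\theta_p$.

Next, send all classes except $i$ through a link of capacity $\delta\eta$, where $\delta<1$. This link is saturated, and its total input is $\eta\,m(\theta)(1+O(\eta))$. The resulting rates are proportional to
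$$
\delta\theta_p\ \text{ for }p,\qquad\delta c\,\theta_q\ \text{ for }q,\qquad
\eta\,m(\theta)\theta_i\ \text{ for }i,\qquad\delta\eta\,\theta_k\ \text{ for the others},
$$
up to factors $1+O(\eta)$ which do not depend on $\delta$. Fix $\eta$ so that these factors are as close to $1$ as required. Append a block from Lemma~\ref{l:rescale}, with $i$ as the distinguished class, and take $\delta$ small. Choosing $d$ in that lemma removes the constants $c$ and $\eta$ and produces any prescribed output shift. \ep

\begin{lemma}\label{l:shear}
For distinct $i,j<K$ and every continuous $g:\R\to\R$, the map $y\mapsto y+g(y_j)e_i$ is admissible.
\end{lemma}
\bp Let $\mathcal G$ be the set of functions $g$ for which this holds for all $i\ne j$. It is closed under sums, addition of constants and locally uniform limits. Lemma~\ref{l:mut}, with $(p,q)=(K,j)$ and $(p,q)=(j,K)$, shows that $\log(1+ce^{t})$ and $\log(1+ce^{-t})$ belong to $\mathcal G$.

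Subtracting $\log c$ and letting $c\to\infty$ gives $\pm t\in\mathcal G$. The corresponding linear shears generate $SL_2(\Z)$ on the coordinates $(y_i,y_j)$. So the map that changes the signs of $y_i$ and $y_j$ is admissible. Conjugating by it, we see that $g\in\mathcal G$ implies $-g(-\,\cdot\,)\in\mathcal G$. Thus $\mathcal G$ contains both $\log(1+ce^t)$ and its negative, for all $c>0$.

For every real $s$, it follows that $\mathcal G$ contains
$$
\lim_{n\to\infty}n\Bigl(\log\bigl(1+(c+s/n)e^t\bigr)-\log(1+ce^t)\Bigr)=\frac{se^t}{1+ce^t}.
$$
So $\mathcal G$ contains the closed linear span of the functions $e^t/(1+ce^t)$, $c>0$. Differentiating in $c$ and letting $c\to0$ shows that this span contains $e^{nt}$ for all $n\ge1$. By the Weierstrass theorem, it contains all continuous functions. \ep

We now finish the proof of Proposition~\ref{p:adm}. Taking $g$ linear in Lemma~\ref{l:shear} gives the elementary matrices, which generate $SL_{K-1}(\R)$. By conjugation, the map
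\begin{equation}\label{e:ridge}
y\mapsto y+g(\ell(y))\,v
\end{equation}
is admissible for every continuous $g$, every vector $v$ and every linear form $\ell$ with $\ell(v)=0$. Recall that every polynomial is a linear combination of powers of linear forms.

For (1), if $g$ is a polynomial in the variables other than $y_i$, the map is a composition of maps \eqref{e:ridge} with $v=e_i$. The general case follows from the Weierstrass theorem.

For (2), the flow of a Hamiltonian $c\,\ell(y_1,y_2)^n$ is of the form \eqref{e:ridge}. A polynomial Hamiltonian $H$ is a sum of such terms. Composing their flows for a time $h$ gives an admissible map equal to $y+hX_H(y)+O(h^2)$ on compact sets, where $X_H$ is the Hamiltonian vector field of $H$. By the convergence of Euler's scheme, the flow of $H$ over a given time is a uniform limit of admissible maps on any compact set whose trajectories exist for that time.

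Finally, let $(H_t)$ be smooth and compactly supported. On any large ball, its vector field is a uniform limit of the vector fields of polynomial Hamiltonians that are piecewise constant in time. By Gronwall's lemma, the time-one maps converge uniformly on any given compact set, once the ball is large enough. Hence the time-one map of $(H_t)$ is admissible. \ep

\end{document}
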